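\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The sectional 2-rank and hyperelliptic 3-manifolds]{A short proof of the sectional 2-rank bound for finite groups acting on hyperelliptic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An involution of a 3-manifold is \textit{hyperelliptic} if its quotient is $S^3$. Frisch Sbarra and Mecchia showed that a finite group of orientation-preserving diffeomorphisms has sectional 2-rank at most four if it contains a hyperelliptic involution fixing exactly two circles. We give a short proof by induction on the order of a 2-subgroup, using only textbook facts about 2-groups and mod 2 cohomology. The proof gives more: the same bound holds on every closed orientable 3-manifold whose first $\Z_2$-homology has dimension at most one.
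\end{abstract}

\maketitle

\section{Introduction}

An involution $h$ of a 3-manifold $M$ is called \textit{hyperelliptic} when $M/\langle h\rangle$ is homeomorphic to $S^3$. It then presents $M$ as a double cover of $S^3$ branched along a link, the image of its fixed-point set. Throughout, 3-manifolds are smooth, closed, connected and orientable, and group actions are faithful, smooth and orientation-preserving.

On a Riemann surface of genus at least two, a hyperelliptic involution commutes with every automorphism, so all symmetries descend to the sphere. In dimension three it need not be central, and one looks instead for restrictions on the 2-subgroups of a finite group $G$ containing it. We write $d(S)$ for the least number of generators of a finite group $S$. The \textit{sectional $2$-rank} of $G$ is the largest value of $d(S)$ as $S$ ranges over the 2-subgroups of $G$.

The known bounds depend on the number $r$ of circles fixed by $h$. This number is determined by the manifold: setting
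\[
b(M)=\dim H_1(M;\Z_2),
\]
one has $b(M)=r-1$. For $r=1$ the sectional 2-rank is at most four, by work of Dotzel and Hamrick \cite{DH} or of Reni \cite{Reni} on $\Z_2$-homology spheres. For $r\geq 3$ the results of Mecchia \cite{Mecchia} give the bound six. The case $r=2$ is the main theorem of Frisch Sbarra and Mecchia \cite[Theorem 1.1]{FSM}.

\begin{theorem}\label{main}
Suppose that a finite group $G$ acts on a 3-manifold $M$, and that some hyperelliptic involution in $G$ fixes exactly two circles. Then $G$ has sectional 2-rank at most four.
\end{theorem}

An action of $\Z_2^4$ on $\mathbb{R}P^3$ described in \cite{FSM} shows that the bound is attained. In that paper the theorem is also the first step in restricting the simple groups which can contain such an involution.

The proof in \cite{FSM} uses theorems of MacWilliams and Harada to reduce to a 2-group with a normal subgroup $\Z_2^3$. It then follows the possible configurations of fixed circles through a long series of cases, relying also on a lemma of Reni and Zimmermann and on the solution of the Smith conjecture. None of these ingredients is needed here. We use the hyperelliptic involution only to know that $b(M)=1$, and we prove the following stronger statement, which covers $r=1$ and $r=2$ together.

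\begin{theorem}\label{general}
If a finite 2-group $S$ acts on a 3-manifold $M$ with $b(M)\leq 1$, then $d(S)\leq 4$.
\end{theorem}

The advantage of this statement is that it can be proved by induction. If a central involution of $S$ has fixed points, then $S$ preserves a set of one or two circles and the bound is immediate. Otherwise, unless $S$ is elementary abelian, we divide by a central involution in the Frattini subgroup. This does not change the number of generators, and the key point (Proposition \ref{free}) is that it preserves the condition $b(M)\leq 1$.

The argument for a central involution with fixed points is taken from \cite[Propositions 2.1 and 2.4]{FSM}, and the count of fixed circles is classical Smith theory. We prove both again for completeness. Proposition \ref{free} rests on an identity of Postnikov \cite{Postnikov}. The closest earlier work on that step that we know is by Reznikov \cite{Reznikov}, who used the Gysin sequence and the linking form to study double covers of rational homology spheres with small 2-torsion. To our knowledge, the induction and the case $b(M)=1$ of Theorem \ref{general} are new.

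\subsection*{Organization of the paper}

Section \ref{preliminaries} treats a single involution, first with fixed points and then without. Section \ref{main proof} contains the induction and the deduction of Theorem \ref{main}.

\section{Preliminary results}\label{preliminaries}

Homology and cohomology have coefficients in $\Z_2$ unless others are shown. Near a fixed point, an involution $v$ of a 3-manifold $M$ is a half-turn about an axis. Hence its fixed-point set $\Fix(v)$ is a finite union of disjoint circles, possibly empty, and $M/\langle v\rangle$ is again a 3-manifold.

We begin with involutions that have fixed points. The first lemma is standard; compare \cite[Chapter III]{Bredon} and \cite[Sublemma 15.4]{Sakuma}.

\begin{lemma}\label{count}
If an involution $v$ of $M$ fixes exactly $r\geq 1$ circles, then $b(M)\geq r-1$. Equality holds if $v$ is hyperelliptic.
\end{lemma}

\begin{proof}
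Let $Q=M/\langle v\rangle$, and let $L\subset Q$ be the image of $\Fix(v)$. Take an invariant triangulation of $M$ which descends to a triangulation of $(Q,L)$. Sending each simplex of $Q$ not in $L$ to the sum of its two lifts gives an exact sequence of mod 2 chain complexes
\[
0\to C_*(Q,L)\to C_*(M)\to C_*(Q)\to 0.
\]
Since $H_0(Q,L)=0$, this sequence and that of the pair $(Q,L)$ give exact sequences
\begin{gather*}
H_2(Q)\to H_1(Q,L)\to H_1(M)\to H_1(Q)\to 0,\\
H_1(Q)\to H_1(Q,L)\to \widetilde H_0(L)\to 0.
\end{gather*}
Poincar\'e duality gives $\dim H_2(Q)=\dim H_1(Q)$, so
\[
b(M)\geq \dim H_1(Q,L)\geq r-1.
\]
If $Q\cong S^3$, then $H_1(Q)=H_2(Q)=0$ and both inequalities are equalities.
\end{proof}

\begin{lemma}\label{central}
If a finite group $S$ acts on $M$ and has a central involution $v$ fixing exactly one or two circles, then $d(S)\leq 4$.
\end{lemma}

\begin{proof}
The group $S$ permutes the components of $\Fix(v)$, so the stabilizer $D$ of a component $K$ has index at most two in $S$. Choose an invariant Riemannian metric. The image of $D$ in the isometry group of the circle $K$ is cyclic or dihedral, so it is generated by two elements. The kernel fixes $K$ pointwise and acts by rotations on the normal plane at a point of $K$. This action is faithful, because an isometry of $M$ is determined by its value and differential at one point. So the kernel is cyclic, and $d(S)\leq d(D)+1\leq 4$.
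\end{proof}

For free involutions we need four standard facts about a 3-manifold $N$; see \cite[Sections 3.3, 3.E and 4.L]{Hatcher} and \cite[Corollary 12.3]{MS}. Let $\beta$ be the Bockstein homomorphism of $0\to\Z_2\to\Z_4\to\Z_2\to 0$. It is a derivation for the cup product, and $\beta(x)=x^2$ when $x$ has degree one.

\begin{enumerate}[label=(\roman*)]
\item\label{duality} The cup product $H^2(N)\times H^1(N)\to H^3(N)\cong\Z_2$ is a perfect pairing. In particular, $\dim H^2(N)=\dim H^1(N)=b(N)$.

\item\label{lift} A class $x\in H^1(N)=\Hom(\pi_1N,\Z_2)$ lifts to a homomorphism $\pi_1N\to\Z_4$ if and only if $x^2=0$. Such a lift is onto exactly when $x\neq 0$.

\item\label{postnikov} \textit{Postnikov's identity:} $x^2y=xy^2$ for all $x,y\in H^1(N)$. Indeed, orientability makes $H^3(N;\Z_2)\to H^3(N;\Z_4)$ injective, so $\beta$ vanishes on $H^2(N)$ and $0=\beta(xy)=x^2y+xy^2$. (See also \cite[Section 5]{Hillman}.)

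\item\label{gysin} A connected double cover $p\colon M\to N$ is classified by a nonzero class $w\in H^1(N)$, and there is an exact \textit{Gysin sequence}
\[
0\to\langle w\rangle\to H^1(N)\xrightarrow{p^*}H^1(M)\to H^1(N)\xrightarrow{w\,\cdot}H^2(N)\xrightarrow{p^*}H^2(M).
\]
\end{enumerate}

\begin{proposition}\label{free}
Let $b(M)\leq 1$, and let $v$ be a free involution of $M$ which acts trivially on $H^1(M;\Z_4)$. Then $b(M/\langle v\rangle)\leq 1$.
\end{proposition}

\begin{proof}
Put $N=M/\langle v\rangle$, take $p$ and $w$ as in \ref{gysin}, and suppose that $b(N)\geq 2$. The Gysin sequence forces $b(N)=2$ and $b(M)=1$, with $p^*\colon H^1(N)\to H^1(M)$ onto. By exactness, multiplication by $w$ is injective on $H^1(N)$. By \ref{duality}, therefore,
\begin{equation}\label{bijective}
w\,\cdot\;\colon H^1(N)\longrightarrow H^2(N)\quad\text{is bijective.}
\end{equation}
By exactness again, $p^*$ vanishes on $H^2(N)$. The nonzero class of $H^1(M)$ has the form $p^*y$, so its square $p^*(y^2)$ is zero. By \ref{lift}, there is an epimorphism $\varphi\colon\pi_1M\to\Z_4$.

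Conjugation by an element of $\pi_1N\setminus\pi_1M$ acts on $\Hom(\pi_1M,\Z_4)=H^1(M;\Z_4)$ as $v$ does, so it fixes $\varphi$. Hence $\ker\varphi$ is normal in $\pi_1N$, and the quotient is a group of order eight with a central subgroup $\Z_4$. Such a group is $\Z_8$ or $\Z_4\times\Z_2$, and both map onto $\Z_4$. By \ref{lift}, there is a nonzero class $x\in H^1(N)$ with $x^2=0$.

By \eqref{bijective} we have $wx\neq 0$. In particular $x\neq w$, so $x$ and $w$ form a basis of $H^1(N)$. But \ref{postnikov} gives
\[
(wx)\,x=wx^2=0,\qquad (wx)\,w=w^2x=wx^2=0.
\]
So $wx=0$ by \ref{duality}, a contradiction.
\end{proof}

\begin{remark}
The hypothesis on $H^1(M;\Z_4)$ cannot be dropped. The lens space $L(4,1)$ double covers the quaternionic manifold $S^3/Q_8$, which has $b=2$. The deck involution acts on $H^1(L(4,1);\Z_4)\cong\Z_4$ as $-1$.
\end{remark}

The last lemma shows that this hypothesis is easy to meet.

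\begin{lemma}\label{index}
If a group $S$ acts on $M$ and $b(M)\leq 1$, then the elements acting trivially on $H^1(M;\Z_4)$ form a subgroup of index at most two.
\end{lemma}

\begin{proof}
Since $b(M)\leq 1$, the group $H_1(M;\Z)\otimes\Z_4$ is cyclic. So $H^1(M;\Z_4)$ is cyclic of order dividing four, and it has at most two automorphisms.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main proof}

The \textit{Frattini subgroup} $\Phi(S)$ of a finite 2-group $S$ is the intersection of its subgroups of index at most two. The quotient $S/\Phi(S)$ is elementary abelian, and $d(S/T)=d(S)$ for every normal subgroup $T$ of $S$ contained in $\Phi(S)$. Also, every nontrivial normal subgroup of $S$ contains a central involution of $S$. For these facts see \cite[Chapters 2 and 5]{Gorenstein}.

\begin{proof}[Proof of Theorem \ref{general}]
We argue by induction on $|S|$, for all manifolds $M$ with $b(M)\leq 1$ at once. The trivial group needs no proof.

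\medskip
\noindent\textbf{Case 1.} Some central involution of $S$ has a fixed point.

\smallskip
By Lemma \ref{count} it fixes at most $b(M)+1\leq 2$ circles, and Lemma \ref{central} gives $d(S)\leq 4$.

\medskip
\noindent\textbf{Case 2.} Every central involution of $S$ acts freely, and $\Phi(S)\neq 1$.

\smallskip
Choose a central involution $v$ of $S$ in $\Phi(S)$. It lies in every subgroup of index at most two, so it acts trivially on $H^1(M;\Z_4)$ by Lemma \ref{index}. By Proposition \ref{free}, the manifold $N=M/\langle v\rangle$ has $b(N)\leq 1$. The group $S/\langle v\rangle$ acts on $N$ smoothly and preserves orientation. This action is faithful, since the only deck transformations of $M\to N$ are $1$ and $v$. By induction,
\[
d(S)=d(S/\langle v\rangle)\leq 4.
\]

\medskip
\noindent\textbf{Case 3.} Every central involution of $S$ acts freely, and $\Phi(S)=1$.

\smallskip
Now $S$ is elementary abelian, so the whole group acts freely. Suppose that $|S|\geq 8$. By Lemma \ref{index} and Proposition \ref{free}, there is an involution $v\in S$ such that $N=M/\langle v\rangle$ has $b(N)\leq 1$. The group $S/\langle v\rangle$ has order at least four and acts freely on $N$. Applying the same two results to this action gives $u\in S\setminus\langle v\rangle$ such that $N'=M/\langle u,v\rangle$ has $b(N')\leq 1$. But $M\to N'$ is a connected regular cover with group $\Z_2\times\Z_2$. So $\pi_1N'$ maps onto $\Z_2\times\Z_2$ and $b(N')\geq 2$, a contradiction. Hence $|S|\leq 4$ and $d(S)\leq 2$.
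\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{count}, applied to the hyperelliptic involution, gives $b(M)=1$. By Theorem \ref{general}, every 2-subgroup of $G$ is generated by at most four elements.
\end{proof}

\end{document}
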